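\documentclass[a4paper,11pt]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\del}{\partial}
\newcommand{\adel}{\overline{\partial}}
\newcommand{\exd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}

\title[A Short Proof of Positivity over $\OO_q(G/L_S)$]{A Short Proof of Positivity for Line Modules over the Irreducible Quantum Flag Manifolds}
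\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\'iaz Garc\'ia, Krutov, \'O Buachalla, Somberg, and Strung proved that the relative line module $\EE_k$ over an irreducible quantum flag manifold is positive for $k>0$ and negative for $k<0$. Their argument passes through twisted Hodge theory, the Akizuki--Nakano identity, and the noncommutative Borel--Weil theorem. We give a short proof which uses none of these. The Chern connection is the Grassmann connection of one column of a unitary corepresentation. Its curvature at the counit is therefore a sum of squares, whose sign can be read off from weights. The same formula gives the exact curvature of every $\EE_k$.
\end{abstract}

\maketitle

\section{Introduction}

One of the first calculations in complex geometry shows that the tautological bundle over projective space is negative, and that its dual is positive. One differentiates the orthogonal projection onto the bundle and finds that the curvature is a sum of terms $-\eta\wedge\overline{\eta}$, where the $1$-forms $\eta$ all have the same type. The type decides the sign \cite[Chapter 0, \S5]{GH}. On a homogeneous space it suffices to do this at a single point.

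We show here that this calculation works for the irreducible quantum flag manifolds $\OO_q(G/L_S)$, with the counit serving as the point. The outcome is a short proof, \textbf{Theorem~\ref{thm:main}}, of the main result of D\'iaz Garc\'ia, Krutov, \'O Buachalla, Somberg, and Strung \cite[Theorem 4.9]{Pos}: for a positive definite covariant K\"ahler structure on the Heckenberger--Kolb calculus, the relative line modules satisfy
\begin{align*}
\EE_k>0, && \EE_{-k}<0, && \text{for all } k\in\mathbb{Z}_{>0}.
\end{align*}

To our knowledge, the only earlier proof in this generality is that of \cite{Pos}. There Schur's lemma shows that the curvature is a multiple of the K\"ahler form, and the sign of the multiple is found from cohomology. This second step needs the twisted Laplacians, Hodge theory, and Akizuki--Nakano identity of \cite{OSV}, as well as the Borel--Weil theorem of \cite{BW} (see \cite{Tan} for a recent approach to the latter). We keep the first step, and reprove it as Lemma~\ref{lem:schur}. The second step is replaced by the formula
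\[
R=-\sum_j\eta_j\wedge\eta_j^*
\]
for the curvature at the counit, and the resulting positivity criterion, \textbf{Theorem~\ref{thm:criterion}}. For $\EE_k$, the forms $\eta_j$ all have the same type because $k\varpi_x$ is a highest or a lowest weight. They do not all vanish because $E_xF_x-F_xE_x$ does not kill a vector of that weight. The proof involves no cohomology, no integration, and no $R$-matrix calculation.

Projections have been used in this setting before. Hajac and Majid identified the $q$-monopole connections on the Podle\'s sphere as Grassmann connections \cite{HM}, and D'Andrea and Landi computed the curvature of the Grassmann connections on the quantum projective plane \cite{DL1,DL2}. Matassa built the K\"ahler form of $\OO_q(G/L_S)$ from the projection for $k=1$ \cite{Mat}, and checked at the origin that the classical limit of a related form is positive definite \cite{Mat2}. Krutov and \'O Buachalla used quantum principal bundles to compare the curvatures of $\EE_k$ and $\EE_1$, for $k>0$, over the quantum projective spaces \cite{KOB}. What we add is that, at the counit, the sign can be found for all the irreducible quantum flag manifolds and all $k$ at once, without commuting any two forms.

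As in \cite{Pos}, the Fano property follows, \textbf{Corollary~\ref{cor:fano}}. One further calculation shows that the curvature of $\EE_k$ is a quantum integer times that of $\EE_1$, \textbf{Proposition~\ref{prop:value}}.

\subsection{Summary of the Paper}

In \S\ref{sec:prelim} we fix definitions and conventions. In \S\ref{sec:general} we prove the positivity criterion for a general quantum homogeneous space, and in \S\ref{sec:flags} we apply it to $\OO_q(G/L_S)$.

The proof of the main theorem does not use the two appendices. Appendix~\ref{app:value} gives the exact curvature. Appendix~\ref{app:general} recovers the general trichotomy and the cohomological criteria of \cite{Pos}, again without Hodge theory.

\section{Preliminaries}\label{sec:prelim}

Our conventions are those of \cite{Pos}, and we refer to \cite{MMF3,OSV} for background. We work over $\mathbb{C}$ and write $\ii=\sqrt{-1}$.

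\subsection{Quantum Homogeneous Spaces and Fibres}

Let $\pi\colon A\to H$ be a surjective Hopf $*$-algebra map between compact quantum group algebras. For a grouplike element $\chi\in H$, put
\[
\EE_\chi:=\{e\in A\mid(\id\otimes\pi)\Delta(e)=e\otimes\chi\}.
\]
The choice $\chi=1$ gives the \emph{quantum homogeneous space} $B$, and we write $B^+:=B\cap\ker\e$. A \emph{relative Hopf module} is a left $B$-module $\F$ with a compatible left $A$-coaction. Its \emph{fibre} is the left $H$-comodule $\Phi(\F):=\F/B^+\F$. We write $[f]$ for the class of $f$, so that $[bf]=\e(b)[f]$.

Takeuchi's theorem \cite{Tak}, which applies here by \cite{MS}, says that $\Phi$ is an equivalence from relative Hopf modules to left $H$-comodules. Its inverse is $A\,\square_H-$, and its unit is $f\mapsto f_{(-1)}\otimes[f_{(0)}]$. Since the unit is injective, an $A$-comodule map $T$ with values in $\F$ satisfies
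\begin{equation}\label{eq:tak}
[T(w)]=0\ \text{ for all } w\quad\Longrightarrow\quad T=0.
\end{equation}

\subsection{K\"ahler Structures}\label{subsec:kahler}

Let $(\Om^\bullet,\exd)$ be a left $A$-covariant differential $*$-calculus over $B$, of total degree $2n>0$, with a covariant complex structure $\Om^{(\bullet,\bullet)}$. In particular $\exd$ commutes with $*$, the map $*$ exchanges $\Om^{(a,b)}$ and $\Om^{(b,a)}$, and $(\omega\wedge\nu)^*=(-1)^{|\omega||\nu|}\nu^*\wedge\omega^*$. Write $V^\bullet:=\Phi(\Om^\bullet)$. We make three standing assumptions, all of which hold for the factorisable irreducible CQH-K\"ahler spaces of \cite{Pos}.
\begin{enumerate}
\item The space $V^\bullet$ is finite-dimensional, and $B^+\Om^\bullet=\Om^\bullet B^+$.
\item (Irreducibility.) The $H$-comodules $V^{(1,0)}$ and $V^{(0,1)}$ are irreducible.
\item (Factorisability.) Multiplication maps each of $V^{(1,0)}\otimes V^{(0,1)}$ and $V^{(0,1)}\otimes V^{(1,0)}$ bijectively onto $V^{(1,1)}$.
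\end{enumerate}
Here (i) ensures that $\wedge$ and $*$ descend to $V^\bullet$, and that $\Phi(\Om^\bullet\otimes_B\F)=V^\bullet\otimes\Phi(\F)$.

Fix a \emph{covariant K\"ahler form} $\kappa$. This is a closed, central, real, coinvariant $(1,1)$-form such that multiplication by $\kappa^{n-m}$ is a bijection $\Om^m\to\Om^{2n-m}$, for $0\le m<n$. Thus $\Om^{2n}$ is free on $\kappa^n$, and $[\kappa]^n\neq0$. The associated metric is $g_\kappa(\omega,\nu):=\ast_\kappa(\omega\wedge\ast_\kappa(\nu^*))$, for forms of equal degree, where the Hodge map $\ast_\kappa$ is the $B$-bimodule map defined by the Weil formula. We need only the values
\begin{align*}
\ast_\kappa(\kappa^n)=n!, && \ast_\kappa(\nu)=-\frac{\ii^{\,a-b}}{(n-1)!}\,\kappa^{n-1}\wedge\nu, && \text{for }\nu\in\Om^{(a,b)},\ a+b=1.
\end{align*}
Substituting them into the definition of $g_\kappa$ gives
\begin{equation}\label{eq:metric}
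g_\kappa(\omega,\omega)\,\kappa^n=
\begin{cases}
\phantom{-}\ii n\,\omega\wedge\omega^*\wedge\kappa^{n-1}, & \text{if }\omega\in\Om^{(1,0)},\\
-\ii n\,\omega\wedge\omega^*\wedge\kappa^{n-1}, & \text{if }\omega\in\Om^{(0,1)}.
\end{cases}
\end{equation}
We call $\kappa$ \emph{positive definite} if, for each $\omega\neq0$, the element $g_\kappa(\omega,\omega)$ is a non-zero sum of elements $b^*b$, with $b\in B$. In that case $\e(g_\kappa(\omega,\omega))\ge0$.

\subsection{Holomorphic Hermitian Line Modules}\label{subsec:line}

A \emph{relative line module} is a relative Hopf module with one-dimensional fibre. By Takeuchi's theorem these are the modules $\EE=\EE_\chi$, up to isomorphism, and the counit identifies $\Phi(\EE)$ with $\mathbb{C}$. We give $\EE$ the Hermitian metric
\[
h(e,f):=ef^*\in B.
\]
Any covariant Hermitian metric $h'$ is a multiple of $h$. Indeed, $\e\circ h'$ factors through the fibre, so $\e(h'(e,f))=c\,\e(e)\overline{\e(f)}$ for some scalar $c$. Covariance then gives $h'(e,f)=e_{(1)}f_{(1)}^*\,\e(h'(e_{(2)},f_{(2)}))=c\,ef^*$. We extend $h$ to $\Om^\bullet\otimes_B\EE$ by $h(\omega\otimes e,\nu\otimes f):=\omega\,h(e,f)\wedge\nu^*$.

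A \emph{connection} is a linear map $\nabla\colon\EE\to\Om^1\otimes_B\EE$ with $\nabla(be)=\exd b\otimes e+b\nabla e$. It extends by $\nabla(\omega\otimes e)=\exd\omega\otimes e+(-1)^{|\omega|}\omega\wedge\nabla e$, and its \emph{curvature} $\nabla^2$ is $B$-linear. It is \emph{covariant} if it is an $A$-comodule map, and \emph{Hermitian} if
\[
\exd h(e,f)=h(\nabla e,f)+h(e,\nabla f).
\]
A \emph{$(0,1)$-connection} is a connection for $(\Om^{(0,\bullet)},\adel)$, and it is a \emph{holomorphic structure} if its curvature vanishes. Each holomorphic structure is the $(0,1)$-part of exactly one Hermitian connection, its \emph{Chern connection} \cite{BM}. Rescaling $h$ does not change this connection.

\begin{defn}[\cite{OSV}]
Suppose that the Chern connection of a holomorphic structure on $\EE$ satisfies
\begin{equation}\label{eq:theta}
\nabla^2(e)=-\ii\theta\,\kappa\otimes e,\qquad\text{for all }e\in\EE,
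\end{equation}
with $\theta\in\mathbb{R}$. Then $\EE$ is \emph{positive} ($\EE>0$) if $\theta>0$, \emph{flat} if $\theta=0$, and \emph{negative} ($\EE<0$) if $\theta<0$.
\end{defn}

\section{Grassmann Connections and Positive Line Modules}\label{sec:general}

In this section we reduce the curvature to a single element of $V^2$, write that element as a sum of squares, and find its sign.

\subsection{Curvature in the Fibre}

The argument for the first lemma is that of \cite[Lemma 3.4]{Pos}.

\begin{lem}\label{lem:schur}
For a covariant connection $\nabla$ on $\EE$, there is a unique $R\in V^2$ such that $[\nabla^2e]=R\otimes[e]$ for all $e\in\EE$. If $R\in V^{(1,1)}$, then $R=-\ii\theta[\kappa]$ for some $\theta\in\mathbb{C}$, and \eqref{eq:theta} holds.
\end{lem}

\begin{proof}
The curvature is a $B$-linear comodule map, so it induces an $H$-comodule map $\Phi(\EE)\to V^2\otimes\Phi(\EE)$. Since $H$ coacts on the line $\Phi(\EE)$ by the invertible element $\chi$, this map is given by a coinvariant element $R$. Now $V^{(1,1)}$ is a tensor product of two irreducible comodules, so by Schur's lemma its space of coinvariants has dimension at most one. That space is therefore $\mathbb{C}[\kappa]$. Finally, apply \eqref{eq:tak} to the comodule map $e\mapsto\nabla^2e+\ii\theta\,\kappa\otimes e$.
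\end{proof}

\subsection{The Grassmann Connection}

Let $(u_{ij})_{i,j=0}^N$ be a unitary corepresentation of $A$, that is,
\begin{align*}
\Delta(u_{ij})=\sum_lu_{il}\otimes u_{lj}, && \e(u_{ij})=\delta_{ij}, && u_{ij}^*=S(u_{ji}).
\end{align*}
If the elements $z_j:=u_{j0}$ all lie in $\EE$, we call them a \emph{frame} for $\EE$. They satisfy $\sum_jz_j^*z_j=1$ and $\e(z_j)=\delta_{j0}$. Given a frame, put
\begin{align*}
p_{ij}:=z_iz_j^*\in B, && \eta_j:=[\exd p_{0j}]\in V^1, && \text{so that }\ \eta_j^*=[\exd p_{j0}].
\end{align*}

\begin{lem}\label{lem:grassmann}
The formula $\nabla e:=\sum_j\exd(ez_j^*)\otimes z_j$ defines a covariant Hermitian connection on $\EE$, the \emph{Grassmann connection} of the frame. It satisfies
\begin{equation}\label{eq:squares}
R=-\sum_j\eta_j\wedge\eta_j^*.
\end{equation}
\end{lem}

\begin{proof}
The expansion $e=\sum_j(ez_j^*)z_j$ gives the Leibniz rule, and shows that $[e]=\e(e)[z_0]$. Since $\sum_ju_{jl}^*u_{jm}=\delta_{lm}$, the coaction sends $\nabla e$ to
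\[
\sum_{j,l,m}e_{(1)}u_{jl}^*u_{jm}\otimes\exd(e_{(2)}z_l^*)\otimes z_m=e_{(1)}\otimes\nabla e_{(2)},
\]
so $\nabla$ is covariant. It is Hermitian because
\[
h(\nabla e,f)+h(e,\nabla f)=\sum_j\Big(\exd(ez_j^*)\,(z_jf^*)+(ez_j^*)\,\exd(z_jf^*)\Big)=\exd(ef^*).
\]
Lastly, $\nabla z_i=\sum_j\exd p_{ij}\otimes z_j$, and hence $\nabla^2z_0=-\sum_{j,l}\exd p_{0j}\wedge\exd p_{jl}\otimes z_l$. Only the terms with $l=0$ survive in the fibre, which gives \eqref{eq:squares}.
\end{proof}

\subsection{A Criterion for Positivity}

\begin{thm}\label{thm:criterion}
Let $\kappa$ be positive definite, and let $\EE$ have a frame for which the $\eta_j$ are not all zero. Then the Grassmann connection satisfies \eqref{eq:theta}
\begin{enumerate}
\item with $\theta>0$, if every $\eta_j$ lies in $V^{(0,1)}$,
\item with $\theta<0$, if every $\eta_j$ lies in $V^{(1,0)}$.
\end{enumerate}
In both cases its $(0,1)$-part is a covariant holomorphic structure, of which it is the Chern connection.
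\end{thm}

\begin{proof}
In both cases \eqref{eq:squares} has type $(1,1)$. By Lemma~\ref{lem:schur}, equation \eqref{eq:theta} holds for the scalar $\theta$ defined by
\[
\sum_j\eta_j\wedge\eta_j^*=\ii\theta[\kappa].
\]
Choose a linear functional $\phi$ on $V^1$ which does not kill every $\eta_j$, and put $\phi^*(\nu):=\overline{\phi(\nu^*)}$. Then $\phi\otimes\phi^*$ sends $\sum_j\eta_j\otimes\eta_j^*$ to $\sum_j|\phi(\eta_j)|^2>0$. This tensor is therefore non-zero, and factorisability gives $\theta\neq0$.

Lift each $\eta_j$ to a form $\omega_j$ of the same type. Summing \eqref{eq:metric} over $j$ and passing to the fibre, we get
\[
0\le\sum_j\e\big(g_\kappa(\omega_j,\omega_j)\big)=
\begin{cases}
\phantom{-}n\theta, & \text{in case (i)},\\
-n\theta, & \text{in case (ii)}.
\end{cases}
\]
This gives the sign of $\theta$. The curvature of the $(0,1)$-part of $\nabla$ is the $(0,2)$-part of $\nabla^2$, which vanishes by \eqref{eq:theta}. As $\nabla$ is covariant and Hermitian, the last claim follows.
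\end{proof}

\section{The Irreducible Quantum Flag Manifolds}\label{sec:flags}

We now check the hypotheses of Theorem~\ref{thm:criterion} for the line modules over $\OO_q(G/L_S)$.

\subsection{Quantum Flag Manifolds and their Line Modules}

Let $\mathfrak g$ be a complex simple Lie algebra, with simple roots $\alpha_i$ and fundamental weights $\varpi_i$. Let $q>0$, $q\neq1$, and put $q_i:=q^{(\alpha_i,\alpha_i)/2}$. We take $U_q(\mathfrak g)$ with its compact real form, in the conventions of \cite{KS}. In particular,
\begin{gather*}
K_iF_i=q_i^{-2}F_iK_i,\qquad E_iF_i-F_iE_i=\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\\
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad\Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i,
\end{gather*}
and $S(E_i)=-E_iK_i^{-1}$, $S(F_i)=-K_iF_i$. The grouplike element $K_i$ acts on a vector of weight $\mu$ by $q^{(\alpha_i,\mu)}$.

The Hopf $*$-algebra $A=\OO_q(G)$ is spanned by the matrix coefficients of the finite-dimensional type-$1$ modules. Each such module has a weight basis $v_0,\dots,v_N$ which is orthonormal for an invariant inner product. The formula $Xv_j=\sum_iu_{ij}(X)v_i$ then defines a unitary corepresentation of $A$.

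Fix a simple root $\alpha_x$ with coefficient $1$ in the highest root. Let $U_q(\mathfrak l_S)$ be generated by all the $K_i^{\pm1}$, together with the $E_i,F_i$ for $i\neq x$. Restriction to this subalgebra defines $\pi\colon A\to H=\OO_q(L_S)$, and $B=\OO_q(G/L_S)$ is the \emph{irreducible quantum flag manifold}. The grouplike elements of $H$ are the characters $\chi_k$ of the one-dimensional $U_q(\mathfrak l_S)$-modules of weight $k\varpi_x$, for $k\in\mathbb{Z}$. We write $\EE_k:=\EE_{\chi_k}$.

An element $f$ of a left $A$- or $H$-comodule has \emph{weight} $\mu$ if $f_{(-1)}(K_i)f_{(0)}=q^{(\alpha_i,\mu)}f$ for all $i$. Thus $u_{ij}$ has the weight of $v_i$. Weights add under products and change sign under $*$. They are preserved by $\exd$ and by passage to the fibre.

\subsection{The Heckenberger--Kolb Calculi}

Let $\Om^\bullet$ be the Heckenberger--Kolb calculus of $\OO_q(G/L_S)$. We use the following basic facts from its construction. The $*$-structure is due to Matassa \cite{Mat}.

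\begin{prop}[Heckenberger--Kolb \cite{HK,HKdR}]\label{prop:HK}
\leavevmode
\begin{enumerate}
\item The calculus satisfies the standing assumptions of \S\ref{subsec:kahler}, where $n$ is the complex dimension of the classical flag manifold. Moreover $\dim V^{(n,0)}=1$.
\item The coefficient of $\alpha_x$ is $-1$ in every weight of $V^{(1,0)}$, and $+1$ in every weight of $V^{(0,1)}$.
\item The quantum tangent space contains $E_x$ and $F_x$. That is, $[\exd b]\mapsto b(E_x)$ and $[\exd b]\mapsto b(F_x)$ are well-defined linear functionals on $V^1$.
\end{enumerate}
\end{prop}

For (ii) see the basis in \cite[Proposition 3.6]{HKdR}. It also fixes which summand of $\Om^1$ is called holomorphic, in agreement with \cite{Pos}. For (iii) see \cite[Theorem 7.2]{HK} and \cite[Propositions 3.3 and 3.4]{HKdR}.

The K\"ahler forms $\kappa_+$ considered in \cite{Pos} are covariant and positive definite. Such forms exist for all $q$ in an interval around $1$ \cite[Proposition 5.5]{DOS}.

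\subsection{Positive and Negative Line Modules}

\begin{thm}\label{thm:main}
Let $\OO_q(G/L_S)$ be an irreducible quantum flag manifold, and let $\kappa$ be any positive definite covariant K\"ahler form for its Heckenberger--Kolb calculus. Each $\EE_k$ has a unique covariant holomorphic structure. With this structure $\EE_k$ is positive if $k>0$, flat if $k=0$, and negative if $k<0$.
\end{thm}

\begin{proof}
\emph{Uniqueness} (as in \cite{Hol}). Two covariant $(0,1)$-connections on $\EE_k$ differ by a $B$-linear comodule map. In the fibre this map is given by an element of $V^{(0,1)}$ of weight zero. It vanishes by Proposition~\ref{prop:HK}(ii) and \eqref{eq:tak}.

For $k=0$ the Chern connection is thus $\exd$, which is flat. For $k\neq0$, it suffices to find a frame to which Theorem~\ref{thm:criterion} applies.

\smallskip
\emph{The frame.} Take the irreducible $U_q(\mathfrak g)$-module of which $k\varpi_x$ is the highest weight if $k>0$, and the lowest weight if $k<0$. Choose an orthonormal basis $v_0,\dots,v_N$ of weights $\mu_0,\dots,\mu_N$, with $\mu_0=k\varpi_x$. For $i\neq x$, the vector $v_0$ is a highest or lowest weight vector of weight zero for the $i$th copy of $U_{q_i}(\mathfrak{sl}_2)$, so $E_iv_0=F_iv_0=0$. Hence $\pi(u_{j0})=\delta_{j0}\chi_k$, and the elements $z_j=u_{j0}$ form a frame for $\EE_k$.

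\smallskip
\emph{The type.} The element $\eta_j=[\exd(z_0z_j^*)]$ has weight $\mu_0-\mu_j$. The coefficient of $\alpha_x$ in this weight is non-negative if $k>0$, and non-positive if $k<0$. By Proposition~\ref{prop:HK}(ii), every $\eta_j$ lies in $V^{(0,1)}$ in the first case, and in $V^{(1,0)}$ in the second.

\smallskip
\emph{Non-vanishing.} Since $E_x$ and $F_x$ shift weights, $z_0^*=S(u_{00})$ vanishes on both. Evaluating $p_{j0}=z_jz_0^*$ with the coproduct therefore gives
\begin{equation}\label{eq:derivatives}
p_{j0}(E_x)=q_x^{-k}u_{j0}(E_x),\qquad p_{j0}(F_x)=u_{j0}(F_x).
\end{equation}
If every $\eta_j^*=[\exd p_{j0}]$ were zero, Proposition~\ref{prop:HK}(iii) would give $E_xv_0=F_xv_0=0$. But
\[
(E_xF_x-F_xE_x)v_0=\frac{q_x^k-q_x^{-k}}{q_x-q_x^{-1}}\,v_0\neq0.
\]
So some $\eta_j$ is non-zero, and Theorem~\ref{thm:criterion} completes the proof.
\end{proof}

\subsection{The Fano Property}

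A factorisable K\"ahler structure is \emph{Fano} if $\Om^{(n,0)}$ is negative, for the metric $g_\kappa$ and the holomorphic structure induced by $\adel$ \cite{OSV}. The weight count below is that of \cite[Theorem 4.12]{Pos}.

\begin{cor}\label{cor:fano}
Each K\"ahler structure in Theorem~\ref{thm:main} is Fano.
\end{cor}

\begin{proof}
The line $V^{(n,0)}$ is spanned by a product of $n$ weight vectors of $V^{(1,0)}$. Hence $\Om^{(n,0)}\simeq\EE_l$, where the coefficient of $\alpha_x$ in $l\varpi_x$ is $-n$. Pairing with $\varpi_x$ gives $l(\varpi_x,\varpi_x)=-n(\alpha_x,\varpi_x)$, so $l<0$. The metric and holomorphic structure of $\Om^{(n,0)}$ are covariant. They therefore agree with those of $\EE_l$, up to a rescaling of the metric, and Theorem~\ref{thm:main} applies.
\end{proof}

\appendix

\section{The Value of the Curvature}\label{app:value}

We keep the notation of \S\ref{sec:flags}, but allow $\kappa$ to be any covariant K\"ahler form. The frame for $\EE_k$ and the type of the $\eta_j$ do not depend on $\kappa$. So by Lemmas~\ref{lem:schur} and~\ref{lem:grassmann}, the Chern connection of $\EE_k$ still satisfies \eqref{eq:theta}. We write $R_k=-\ii\theta_k[\kappa]$ for its curvature in the fibre.

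\begin{prop}\label{prop:value}
The number $\theta_1$ is real and non-zero, and
\begin{align*}
\theta_k=\frac{1-q_x^{-2k}}{1-q_x^{-2}}\,\theta_1, && \text{for all }k\in\mathbb{Z}.
\end{align*}
In particular, the conclusion of Theorem~\ref{thm:main} holds for one of $\pm\kappa$, with no assumption of positive definiteness.
\end{prop}

\begin{proof}
Write $E,F,K$ for $E_x,F_x,K_x$. By Proposition~\ref{prop:HK}(iii), we can define a functional on $V^1\otimes V^1$ by
\[
\tau([\exd a]\otimes[\exd b]):=q_x^{-2}a(E)b(F)-a(F)b(E).
\]
We claim that it descends to $V^2$. By construction \cite[\S2.3.2]{HKdR}, the kernel of $\Om^1\otimes_B\Om^1\to\Om^2$ is generated as a bimodule by the tensors $\sum_i\exd a_i\otimes\exd b_i$ with $\sum_ia_i\exd b_i=0$. Apply the coaction to such a relation, pass to the fibre in the second factor, and use Proposition~\ref{prop:HK}(iii). This gives $\sum_ia_i\,b_{i(1)}\,b_{i(2)}(Y)=0$ in $A$, for $Y=F$ and for $Y=E$. Evaluating these identities at $E$ and at $F$ respectively, we get
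\begin{align*}
\sum_i\big(a_i(E)b_i(KF)+a_i(1)b_i(EF)\big)&=0,\\
\sum_i\big(a_i(F)b_i(E)+a_i(K^{-1})b_i(FE)\big)&=0.
\end{align*}
Every $b\in B$ satisfies $b(XK^{\pm1})=b(X)$, for all $X\in U_q(\mathfrak g)$. Hence $b(K^{-1})=b(1)$, $b(KF)=q_x^{-2}b(F)$, and $b(EF)=b(FE)$. Subtracting the two equations now proves the claim.

Just as for \eqref{eq:derivatives}, we find
\begin{align*}
p_{0j}(E)&=-u_{0j}(EK^{-1})=-q_x^{2-k}u_{0j}(E),\\
p_{0j}(F)&=-q_x^{-k}u_{0j}(KF)=-u_{0j}(F).
\end{align*}
Together with \eqref{eq:squares} and \eqref{eq:derivatives}, these give
\[
\tau(R_k)=q_x^{-k}\,u_{00}(EF-FE)=\frac{1-q_x^{-2k}}{q_x-q_x^{-1}}.
\]
As $\tau(R_k)=-\ii\theta_k\tau([\kappa])$, we obtain $\theta_1\neq0$ and the stated ratio. Finally $R_1^*=-R_1$ by \eqref{eq:squares}, so $\theta_1$ is real.
\end{proof}

\begin{remark}
For $\OO_q(\mathbb{CP}^n)$ and $k>0$, the ratio is $1+q^{-2}+\cdots+q^{-2(k-1)}$. This agrees with the formula for the Podle\'s sphere in \cite[Example 4.10]{Pos} and, up to exchanging $q$ and $q^{-1}$, with that for the quantum projective plane in \cite[Proposition 4.2]{DL2}. The preprint \cite{KOB} states the formula with $q^{-2/(n+1)}$ in place of $q^{-2}$. That value differs from ours, and for $n=1$ it also differs from \cite[Example 4.10]{Pos}. For a general treatment of the curvature of tensor products of line bimodules, see \'Ca\'ci\'c \cite{Cac}.
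\end{remark}

\section{The Trichotomy and the Cohomological Criteria}\label{app:general}

For completeness, we derive \cite[Theorem 3.5 and Corollary 3.6]{Pos} in the setting of \S\ref{sec:prelim}, using the classical Bochner argument in degree zero. Let $\EE=\EE_\chi$ carry any covariant holomorphic structure $\adel_\EE$. Its Chern connection $\nabla=\del_\EE+\adel_\EE$ is covariant \cite[\S7.1]{OSV}. Since $\pi$ is surjective, $\chi$ occurs in the restriction to $H$ of some unitary corepresentation of $A$, so $\EE$ has a frame $(z_j)$. Let $\mathbf h$ be the Haar state of $A$, and put $\int:=\mathbf h\circ\ast_\kappa$ on $\Om^{2n}$.

\begin{prop}
\leavevmode
\begin{enumerate}
\item The module $\EE$ is exactly one of positive, flat, or negative.
\item Suppose that $\kappa$ is positive definite and that $\int$ vanishes on exact forms. Then, on $\EE$, we have $\ker\del_\EE=0$ if $\EE>0$, $\ker\adel_\EE=0$ if $\EE<0$, and $\ker\del_\EE=\ker\adel_\EE$ if $\EE$ is flat.
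\end{enumerate}
\end{prop}

\begin{proof}
By the Leibniz rule, the Hermitian condition extends to $\Om^\bullet\otimes_B\EE$ as
\[
\exd h(\alpha,\beta)=h(\nabla\alpha,\beta)+(-1)^{|\alpha|}h(\alpha,\nabla\beta).
\]

(i) Applying this twice gives $h(\nabla^2z_0,z_0)+h(z_0,\nabla^2z_0)=0$, which in the fibre reads $R+R^*=0$. The $(0,2)$-part of $R$ vanishes because $\adel_\EE^2=0$, and hence so does the $(2,0)$-part. Lemma~\ref{lem:schur} now gives \eqref{eq:theta}, and $\theta$ is real because $R^*=-R$.

(ii) For $\alpha\in\Om^1\otimes_B\EE$ put $\omega_j:=h(\alpha,z_j)$. Then $\alpha=\sum_j\omega_j\otimes z_j$ and $h(\alpha,\alpha)=\sum_j\omega_j\wedge\omega_j^*$. Thus $\|\alpha\|^2:=\sum_j\mathbf h(g_\kappa(\omega_j,\omega_j))$ is strictly positive unless $\alpha=0$. Now integrate the exact form
\[
\exd\big(h(\nabla e,e)\wedge\kappa^{n-1}\big)=\big(h(\nabla^2e,e)-h(\nabla e,\nabla e)\big)\wedge\kappa^{n-1}.
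\]
The cross terms between $\del_\EE e$ and $\adel_\EE e$ vanish, since $\Om^{2n}=\Om^{(n,n)}$. By \eqref{eq:metric} and \eqref{eq:theta}, what remains is
\[
n\theta\,\mathbf h(ee^*)=\|\del_\EE e\|^2-\|\adel_\EE e\|^2.
\]
Since $\mathbf h(ee^*)>0$ for $e\neq0$, all three assertions follow.
\end{proof}

\end{document}
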